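\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\mathscr{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{{\bf On the Distance from Higher Domain Equality to Matchgate Signatures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu proved that for $n,q\geq 3$ no basis of rank $q$ transforms the {\sc Equality} function $(=_n)$ on a domain of size $q$ into a matchgate signature. We determine by how much it fails, and we allow a different basis, of any size, on every edge. For $n\geq 6q-3$, the least number of matchgate signatures that add up to a transformed $(=_n)$ is exactly $\lceil q/2\rceil$. For $n\geq 4$, the least squared distance from an orthonormally transformed $(=_n)$ to a matchgate signature is exactly $q-2$. Both statements fail for $n=3$. There we prove the lower bound $q-\sqrt{2q}$ on the squared distance, and it is attained for infinitely many $q$. We also list all symmetric signatures of arity $n\geq 3$ that are realizable on edge-dependent bases. This extends Fu's theorem to such bases for all $n,q\geq 3$.
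\end{abstract}

\section{Introduction}

The perfect matchings of a planar graph can be counted in polynomial time by the algorithm of Fisher, Kasteleyn and Temperley (FKT)~\cite{Kas,TF}. Valiant's holographic algorithms~\cite{Val} extend its reach. One changes the basis on the edges of a planar instance, and if every local constraint turns into the signature of a matchgate, then one run of FKT evaluates the instance. We write $\M$ for the set of matchgate signatures.

A counting constraint satisfaction problem (\#CSP) over $[q]=\{0,\ldots,q-1\}$ asks for the sum, over all assignments, of a product of constraint functions. A variable with $n$ occurrences acts as the {\sc Equality} function $(=_n)$. For $q=2$ the Hadamard basis sends every $(=_n)$ into $\M$. Cai and Fu~\cite{CF} showed that this accounts for every Boolean \#CSP that is \#P-hard in general and tractable on planar graphs. For larger domains Fu proved the following, as a consequence of a rank bound for blockwise symmetric matchgate signatures that improved on Cai and Lu~\cite{CL}.

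\begin{theorem}[Fu~\cite{Fu}; Fu, Yang and Yin~\cite{FYY}]\label{fu}
If $n,q\geq 3$ and $M$ is a $q\times 2^{\ell}$ matrix of rank $q$, then $(=_n)M^{\otimes n}\notin\M$.
\end{theorem}

Other work on higher domains concerns the size $\ell$ of the basis~\cite{CF2,Chen,Xia,LM} and the complexity of planar spin systems~\cite{LM2}. We know of no later strengthening of Theorem~\ref{fu}. It does not say how many matchgates are needed, or how close one matchgate can come. It also assumes one common basis, although a holographic transformation may use a different basis on each edge (see~\cite{MM}). This paper treats all three points.

For $1\leq i\leq n$ let $M_i$ be a complex $q\times 2^{\ell_i}$ matrix with rows $v^i_a$, $a\in[q]$. The transformed {\sc Equality} is
\begin{equation}\label{E}
E=(=_n)(M_1\otimes\cdots\otimes M_n)=\sum_{a\in[q]}v^1_a\otimes\cdots\otimes v^n_a .
\end{equation}

\begin{theorem}\label{count}
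Let $n,q\geq 3$, let every $M_i$ have rank $q$, and let $E=\Gamma_1+\cdots+\Gamma_r$ with all $\Gamma_j\in\M$. Then
\[
r\geq 2\qquad\text{and}\qquad r\geq\min\{q/2,\ (n-2)/12\}.
\]
In particular $r\geq\lceil q/2\rceil$ when $n\geq 6q-3$. There is one matrix $M$ of rank $q$ such that $(=_n)M^{\otimes n}$ is a sum of $\lceil q/2\rceil$ matchgate signatures for every $n$.
\end{theorem}

Suppose the constraints of a planar \#CSP transform to matchgates and each {\sc Equality} transforms to a sum of $r$ matchgates. Expanding these sums evaluates an instance with $k$ variables by $r^k$ runs of FKT. Splitting the domain into pairs expands each {\sc Equality} with $r=\lceil q/2\rceil$, and by Theorem~\ref{count} no choice of bases does better for all arities.

The second theorem concerns approximation. We use the Euclidean norm for signatures and the operator norm for matrices.

\begin{theorem}\label{dist}
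Let $n\geq 3$ and $q\geq 2$. Put $\kappa=2$ if $n\geq 4$, and $\kappa=\sqrt{2q}$ if $n=3$. For arbitrary $M_1,\ldots,M_n$ and every $\Gamma\in\M$ of the same arity as $E$,
\begin{equation}\label{overlap}
|\langle E,\Gamma\rangle|^2\leq\kappa\,\|\Gamma\|^2\prod_{i=1}^n\|M_i\|^2 .
\end{equation}
If every $M_i$ has orthonormal rows, then $\|E\|^2=q$ and
\begin{equation}\label{gap}
\|E-\Gamma\|^2\geq q-\kappa .
\end{equation}
Suitable matrices with orthonormal rows and a nonzero $\Gamma$ attain both bounds, for all $q$ when $n\geq 4$, and for $q=2\cdot 4^j$ when $n=3$.
\end{theorem}

So for $n\geq 4$ a best approximation keeps two domain values and discards the others. In quantum terms, a fermionic Gaussian state has fidelity at most $2/q$ with a GHZ state of $q$ levels, however the levels are encoded.

The proofs read the Matchgate Identities (MGI) as the equations of pure spinors~\cite{Chev,LMN}. For Theorem~\ref{count} we remove the $\Gamma_j$ one at a time by annihilation operators, as in the substitution method of algebraic complexity. Reardon-Smith~\cite{RS} and Wei et al.~\cite{WWLL} recently gave exponential lower bounds on the number of matchgates for tensor products of non-Gaussian states. Here the target is a sum, each term of which may be a matchgate signature, and we need the exact count.

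The closest results to Theorem~\ref{dist} are the known fidelity $1/2$ of the single state $\ket{0000}+\ket{1111}$ (see~\cite{CS}) and a bound of Neumann et al.~\cite{Neu}. They show that states prepared from bipartite sources have GHZ fidelity at most $1/q$ for $n\geq 4$, using the quantum Finner inequality of Renou et al.~\cite{Ren}. Matchgate signatures need not arise from such sources. We prove a substitute for that inequality (Lemmas~\ref{root} and~\ref{product}), after which the last step is the same as theirs. The proof combines the fermionic partial transpose~\cite{EZ,SSR,SR} with a reflection positivity argument in the manner of Lieb~\cite{Lieb}.

The bound $r\geq 2$ is part of a structure theorem, Theorem~\ref{structure}, which determines all symmetric signatures of arity at least three that are realizable on edge-dependent bases.

Some questions remain. An example at the end of Section~\ref{sec-dist} shows that the count $\lceil q/2\rceil$ is false for $n=3$, but we do not determine the count in general for $n<6q-3$. For $n=3$ and $q\neq 2\cdot 4^j$ we know the best $\kappa$ only within a factor of two. Inequality (\ref{overlap}) holds for all bases, but we derive a sharp distance only for orthonormal ones. Finally, these theorems limit the realization of {\sc Equality} and do not exclude other algorithms. For instance, a tensor product of Ising models is solved by running FKT on each factor separately~\cite{LM2}.

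\section{Preliminaries}

For a bit string $\alpha$, let $\wt(\alpha)$ be its weight, $p(\alpha)\in\{0,1\}$ its parity and $\alpha^R$ its reversal. A Boolean signature $\Gamma=(\Gamma^\alpha)$ of arity $N$ is treated as a column vector in $(\C^2)^{\otimes N}$, and its inputs are called \emph{wires}. The standard basis vectors are $\ket{\alpha}$. We put $\ket{\pm}=(\ket0\pm\ket1)/\sqrt2$, $\langle u,v\rangle=u^*v$ and $\ii=\sqrt{-1}$.

An \emph{interval} is a set of consecutive wires. The $i$-th \emph{block} of (\ref{E}) is the interval of $\ell_i$ wires that belongs to $M_i$. For a set $S$ of wires, $H_S$ is the corresponding tensor factor, and $Z_S$ multiplies $\ket{\alpha}$ by $-1$ for each 1 of $\alpha$ in $S$. We drop the subscript when $S$ is clear. An operator is \emph{even} if it commutes with $Z$. The \emph{range of $\Gamma$ on $S$} is the smallest subspace $U_S\subseteq H_S$ with $\Gamma\in U_S\otimes H_{S^c}$.

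A matchgate is a weighted plane graph with $N$ external nodes in counterclockwise order on its outer face. The entry $\Gamma^\alpha$ of its signature is the weighted sum of the perfect matchings that remain after deleting the external nodes marked by 1 in $\alpha$. We use two results from Cai and Gorenstein~\cite{CG}. First, $\Gamma\in\M$ if and only if for all $\alpha,\beta$,
\begin{equation}\label{mgi}
\sum_{t=1}^k(-1)^t\,\Gamma^{\alpha\oplus j_t}\,\Gamma^{\beta\oplus j_t}=0,
\end{equation}
where $j_1<\cdots<j_k$ are the positions at which $\alpha$ and $\beta$ differ, and $\oplus j$ flips bit $j$. Hence $\M$ is closed under limits. Every $\Gamma\in\M$ satisfies the \emph{parity condition} $Z\Gamma=\pm\Gamma$. Second, $\M$ is closed under \emph{crossing}: exchange two adjacent wires, and multiply each entry by $(-1)^{xy}$, where $x,y$ are their bits.

By planar constructions, $\M$ is also closed under scalar multiples, tensor products, complex conjugation, cyclic shifts and reversal of the wires, joining two adjacent wires, and applying $\operatorname{diag}(1,\lambda)$ to a wire. It contains every $\ket{\alpha}$, the indicator of the strings of weight one, and the indicator $\Theta^\epsilon_n$ of the $n$-bit strings of parity $\epsilon$. Note that $\ket{+}^{\otimes n}+\ket{-}^{\otimes n}$ is a multiple of $\Theta_n^0$.

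A square matrix $G$ is a \emph{matchgate operator} if the signature with entry $G_{\alpha,\beta}$ at $\alpha\beta^R$ is in $\M$.

\begin{lemma}\label{operators}
Products and adjoints of matchgate operators are matchgate operators. So are their partial traces over an initial or final interval, and so is $\Gamma\Gamma^*$ for $\Gamma\in\M$. A positive semidefinite matchgate operator $\rho$ is even, and $\rho^{1/2}$ is a matchgate operator.
\end{lemma}
\begin{proof}
The first two sentences follow from the planar operations above. A nonzero $\rho$ has a nonzero diagonal entry, so it is even by the parity condition. Write $\rho^t=\sum_{\lambda>0}\lambda^tP_\lambda$ using spectral projections. At $\rho^t$, the left side of (\ref{mgi}) has the form $\sum_\mu\gamma_\mu\mu^t$ with distinct $\mu>0$. It vanishes for $t=1,2,\ldots$, so every $\gamma_\mu$ is zero by the Vandermonde determinant. Hence it vanishes at $t=1/2$.
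\end{proof}

Let $b_j=Z^{\otimes(j-1)}\otimes\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\otimes I^{\otimes(N-j)}$, and let $V$ be the span of all $b_j$ and $b_j^*$. The relation $cc'+c'c=(c,c')I$ defines a nondegenerate symmetric bilinear form on $V$. For a set $S$ of wires let $V_S$ be the span of $b_j,b_j^*$ with $j\in S$. Disjoint sets give orthogonal subspaces. If $S$ is an interval, then $c\in V_S$ acts as $Z\otimes\hat c\otimes I$, where $Z$ acts on the wires before $S$, and $\hat c$ acts on $H_S$ and reverses parity.

We use the following standard fact~\cite{Chev}. If $K\subseteq V$ is isotropic of dimension $k$, then the joint kernel of $K$ has dimension $2^{N-k}$, and it is a faithful irreducible module of the Clifford algebra of $K^\perp/K$. For $\Gamma\neq0$ the space $L(\Gamma)=\{c\in V: c\Gamma=0\}$ is isotropic. The next lemma is also standard, and we include a proof.

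\begin{lemma}\label{spinor}
Let $\Gamma\neq 0$ and $L=L(\Gamma)$. Then $\Gamma\in\M$ if and only if $\dim L=N$. In that case:
\begin{enumerate}
\item The joint kernel of $L$ is $\C\Gamma$, and $c\Gamma\in\M$ for all $c\in V$.
\item For an interval $S$, the range $U_S$ is the joint kernel of the operators $\hat c$ with $c\in K_S:=L\cap V_S$.
\item If $Z_S\Gamma=\pm\Gamma$ for an interval $S$, then $\dim U_S=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to sign, the left side of (\ref{mgi}) is the $(\alpha,\beta)$ entry of $\sum_j(b_j\Gamma\otimes b_j^*\Gamma+b_j^*\Gamma\otimes b_j\Gamma)$. This tensor is the image of the dual bilinear form under the map $c\mapsto c\Gamma$, whose kernel is $L$. So it vanishes exactly when $L^\perp$ is isotropic, that is, when $\dim L=N$.

1. The joint kernel has dimension one. If $(c,c)\neq0$, then $c$ is invertible and $cVc^{-1}=V$, so $L(c\Gamma)=cLc^{-1}$ and $c\Gamma\in\M$. Every other $c$ is a limit of such elements.

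2. Clearly $U_S$ lies in the joint kernel, and $ZU_S=U_S$ by the parity condition. Since $L=L^\perp$, the projection of $L$ to $V_S$ is the orthogonal complement $K_S^\perp$ of $K_S$ in $V_S$. So for $c\in K_S^\perp$ there is $c'\in V_{S^c}$ with $c\Gamma=-c'\Gamma$. The range on $S$ of the left side is $\hat cU_S$. That of the right side lies in $U_S$, since each component of $c'$ acts on $H_S$ as $I$ or $Z$. Thus $U_S$ is a nonzero submodule, and irreducibility gives the claim.

3. All vectors of $U_S$ have one parity. So the parity-reversing operators $\hat c$, $c\in K_S^\perp$, vanish on $U_S$. By faithfulness $K_S^\perp=K_S$, and $\dim U_S=1$.
\end{proof}

\section{Equality $(=_n)$ with $n\geq 6q-3$ needs $\lceil q/2\rceil$ matchgates}\label{sec-count}

We begin with a form of the uniqueness of tensor decompositions~\cite{Kru}.

\begin{lemma}\label{lines}
Let $k\geq3$, $x_a=x_a^1\otimes\cdots\otimes x_a^k$ and $y_a=y_a^1\otimes\cdots\otimes y_a^k$ for $a\in[q]$. Suppose that for each $i$ the family $(x^i_a)_a$ is linearly independent, and so is the family $(y^i_a)_a$. Then the distinct lines among the $\C x_a$ and $\C y_a$ are linearly independent.
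\end{lemma}
\begin{proof}
Otherwise there is a relation $\sum_a\lambda_ax_a=\sum_b\mu_by_b$ with $\mu_b\neq0$ for some $y_b$ that is proportional to no $x_a$. Apply to the first factor a functional that is 1 on $y_b^1$ and 0 on the other $y^1_{b'}$. The right side becomes a nonzero product tensor. The left side becomes $\sum_a\lambda'_a\,x_a^2\otimes(x_a^3\otimes\cdots\otimes x_a^k)$, whose matrix rank is the number of nonzero $\lambda'_a$. Hence there is an $a$ with $y_b^i\in\C x_a^i$ for all $i\geq2$. Using the last factor instead gives an $a'$ with $y_b^i\in\C x_{a'}^i$ for all $i<k$. The case $i=2$ shows $a=a'$. So $y_b\in\C x_a$, a contradiction.
\end{proof}

The next lemma groups the terms of $E$ so that short products of elements of $V$ cannot mix the groups.

\begin{lemma}\label{classes}
Suppose every $M_i$ has rank $q$ and $n\geq 12r+3$. Then $E=E_1+\cdots+E_s$, with $s\geq q/2$ and all $E_h\neq0$, such that the following holds. For every product $D$ of at most $r$ elements of $V$, the nonzero vectors among $DE_1,\ldots,DE_s$ are linearly independent.
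\end{lemma}
\begin{proof}
Merge consecutive blocks into $m=4r+1$ intervals of at least three blocks each. Write the $a$-th term of (\ref{E}) as $u_a=\bigotimes_S u_a^S$, where $S$ runs over these intervals. By Lemma~\ref{lines}, the distinct lines among the $\C u_a^S$ and $\C Zu_a^S$ are linearly independent. Choose a basis $\mathcal B_S$ of $H_S$ that has a vector on each of these lines.

Let $O_a^S\subseteq\mathcal B_S$ consist of the one or two basis vectors on $\C u_a^S$ and $\C Zu_a^S$. These sets correspond to orbits of the involution $Z$ on lines, so any two of them are equal or disjoint. For fixed $S$, at most two indices $a$ have the same set, because the lines $\C u_a^S$ are distinct.

Call $a\neq b$ \emph{partners} if $O_a^S=O_b^S$ for more than $m/2$ intervals $S$. An index with two partners would share its set with both on some interval, which is impossible. So $[q]$ splits into $s\geq q/2$ classes, each a pair of partners or an index without a partner. Let $E_h$ be the sum of the $u_a$ in the $h$-th class. It is nonzero because the $u_a$ are linearly independent.

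Say that a product basis vector $\bigotimes_Sw_S$, $w_S\in\mathcal B_S$, is \emph{near} $a$ if $w_S\in O_a^S$ for all but at most $r$ intervals. If it is near both $a$ and $b$, then $O_a^S=O_b^S$ for at least $m-2r>m/2$ intervals, so $a$ and $b$ are in the same class.

Now expand each factor of $D$ into its components in the spaces $V_S$. Each resulting monomial acts as $I$ or $Z$ on all but at most $r$ intervals. Hence $Du_a$ is a linear combination of basis vectors near $a$. Therefore the vectors $DE_h$ involve pairwise disjoint sets of basis vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The bound $r\geq2$ is Corollary~\ref{one} below. For the second bound assume $r<(n-2)/12$, so that $n\geq12r+3$, and take $E_1,\ldots,E_s$ from Lemma~\ref{classes}. We construct $D_0=I,D_1,\ldots,D_r$, where $D_j$ is a product of at most $j$ elements of $V$ that annihilates $\Gamma_1,\ldots,\Gamma_j$ and at most $j$ of the $E_h$.

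Given $D_{j-1}$, let $G=D_{j-1}\Gamma_j$. It is in $\M$ by Lemma~\ref{spinor}. If $G=0$, put $D_j=D_{j-1}$. Otherwise, by Lemma~\ref{classes}, at most one nonzero $D_{j-1}E_h$ lies in $\C G$. For each $h$ with $D_{j-1}E_h\notin\C G$, Lemma~\ref{spinor} shows that
\[
\{c\in L(G): cD_{j-1}E_h=0\}
\]
is a proper subspace of $L(G)$. Choose $c\in L(G)$ outside these finitely many subspaces, and put $D_j=cD_{j-1}$. This annihilates $\Gamma_j$ and at most one further $E_h$.

At the end $D_rE=0$. By Lemma~\ref{classes} every $D_rE_h$ is zero, so $r\geq s\geq q/2$. If $n\geq6q-3$, then $(n-2)/12>(q-1)/2$, and the integer $r$ is at least $\lceil q/2\rceil$.

For the upper bound let $\ell=\lceil\log_2q\rceil$. Take as rows of $M$ the vectors $\ket{+}\otimes\ket{\beta}$ and $\ket{-}\otimes\ket{\beta}$ for $\lfloor q/2\rfloor$ distinct strings $\beta\in\{0,1\}^{\ell-1}$. If $q$ is odd, add $\ket{0}\otimes\ket{\beta'}$ for an unused $\beta'$. The rows are orthonormal. Each pair contributes a multiple of $\Theta^0_n$ on the first wires of the blocks, with all other wires fixed, and this is in $\M$. The extra row contributes a standard basis vector.
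\end{proof}

\section{Equality $(=_n)$ with $n\geq3$ on domain size $\geq 3$ cannot be approximated by matchgates}\label{sec-dist}

Split the wires into an initial interval $A$ and the remaining interval $B$. For a positive semidefinite matchgate operator $R$ on $H_A\otimes H_B$, define $G$ by
\begin{equation}\label{twist}
G_{\alpha\beta,\alpha'\beta'}=\omega(\beta,\beta')\,R_{\alpha\beta',\alpha'\beta},\qquad
\omega(\beta,\beta')=\begin{cases}1&\text{if }p(\beta)=p(\beta'),\\ \ii&\text{otherwise.}\end{cases}
\end{equation}
This is the fermionic partial transpose of~\cite{EZ,SSR}, written in our notation. We will use the identity
\begin{equation}\label{sign}
(-1)^{\binom w2}\,\ii^{w}=\ii^{w^2}=\begin{cases}1&\text{if $w$ is even},\\ \ii&\text{if $w$ is odd}.\end{cases}
\end{equation}

\begin{lemma}\label{transpose}
The matrix $G$ has the following properties.
\begin{enumerate}
\item $G$ is a matchgate operator, and $G^*=Z_BGZ_B$.
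\item $\tr_B(GG^*)=\tr_B(R^2)$ and $\tr_A(GG^*)=(\tr_A(R^2))^T$.
\item $\tr(G(X\otimes Y^T))=\tr(R(X\otimes Y))$ for even $X$ and $Y$.
\item If $G$ is Hermitian, then $R$ is a tensor product of operators on $H_A$ and $H_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The entry $R_{\alpha\beta',\alpha'\beta}$ sits at the string $\alpha\,(\beta'\beta^R)\,\alpha'^R$. Reverse the middle interval by crossings. This moves the entry to $\alpha\,(\beta\beta'^R)\,\alpha'^R$ and multiplies it by $(-1)^{\binom w2}$, where $w=\wt(\beta)+\wt(\beta')$. Now apply $\operatorname{diag}(1,\ii)$ to each middle wire. By (\ref{sign}) the result is the signature of $G$. Since $R$ is Hermitian, $G^*$ is given by (\ref{twist}) with $\bar\omega=(-1)^w\omega$ in place of $\omega$.

2. Since $R$ is even, $\omega(\beta,\beta')=\omega(\alpha,\alpha')$ at every nonzero entry. So the phases cancel in both of the sums
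\begin{align*}
(\tr_BGG^*)_{\alpha,\gamma}&=\sum_{\beta,\alpha',\beta'}R_{\alpha\beta',\alpha'\beta}\,\overline{R_{\gamma\beta',\alpha'\beta}}=(\tr_BR^2)_{\alpha,\gamma},\\
(\tr_AGG^*)_{\beta,\delta}&=\sum_{\alpha,\alpha',\beta'}R_{\alpha\beta',\alpha'\beta}\,\overline{R_{\alpha\beta',\alpha'\delta}}=(\tr_AR^2)_{\delta,\beta}.
\end{align*}

3. The left side is $\sum G_{\alpha\beta,\alpha'\beta'}X_{\alpha',\alpha}Y_{\beta,\beta'}$, and $\omega=1$ wherever $Y_{\beta,\beta'}\neq0$.

4. By part 1, $G=Z_BGZ_B$, so all entries with $w$ odd vanish. Apply Lemma~\ref{spinor}(3) to the middle interval of the signature of $R$.
\end{proof}

The following inequality is the main step.

\begin{lemma}\label{root}
Let $\rho$ be a positive semidefinite matchgate operator of trace one, with marginals $\rho_A=\tr_B\rho$ and $\rho_B=\tr_A\rho$. For all even positive semidefinite $X$ on $H_A$ and $Y$ on $H_B$,
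\[
\tr\bigl(\rho^{1/2}(X\otimes Y)\bigr)\leq\tr\bigl(\rho_A^{1/2}X\bigr)\,\tr\bigl(\rho_B^{1/2}Y\bigr).
\]
\end{lemma}
\begin{proof}
By continuity assume that $X$ and $Y$ are positive definite. Let $\mathcal K$ be the set of positive semidefinite matchgate operators $R$ with $\tr_BR^2=\rho_A$ and $\tr_AR^2=\rho_B$. It is compact, and it contains $\rho^{1/2}$ by Lemma~\ref{operators}. Let $\mu$ be the maximum of $\tr(R(X\otimes Y))$ on $\mathcal K$. Define $\mathcal K'$ and $\mu'$ in the same way, with $\rho_B^T$ and $Y^T$ in place of $\rho_B$ and $Y$.

Take $R\in\mathcal K$, form $G$ by (\ref{twist}), and put $P=(GG^*)^{1/2}$. Then $P\in\mathcal K'$ by Lemmas~\ref{operators} and~\ref{transpose}. Write $G=PU$ with $U$ unitary. By Lemma~\ref{transpose}(1),
\[
U^*PU=(G^*G)^{1/2}=Z_BPZ_B .
\]
The positive definite operator $W=X\otimes Y^T$ commutes with $Z_B$, so $\tr(U^*PUW)=\tr(PW)$. With Lemma~\ref{transpose}(3) this gives, in the Frobenius norm,
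\begin{equation}\label{reflect}
\bigl\|P^{1/2}(I-U)W^{1/2}\bigr\|_F^2=2\tr(PW)-2\tr\bigl(R(X\otimes Y)\bigr).
\end{equation}
Hence $\mu\leq\mu'$. The same argument starting from $\mathcal K'$ gives $\mu'\leq\mu$.

Now let $R$ attain $\mu$. The right side of (\ref{reflect}) is at most $2\mu'-2\mu=0$. Since $W$ is invertible, $P^{1/2}U=P^{1/2}$, and so $G=P$ is Hermitian. By Lemma~\ref{transpose}(4), $R$ is a tensor product. Then $R^2$ is a tensor product of trace one with marginals $\rho_A$ and $\rho_B$, so $R=\rho_A^{1/2}\otimes\rho_B^{1/2}$. Thus $\mu$ is the right side of the claimed inequality.
\end{proof}

The rows of a basis need not have a definite parity. The next lemma removes that restriction, at the cost of a factor that depends only on $n$.

\begin{lemma}\label{product}
Let $\Gamma\in\M$ be a unit vector whose wires are divided into $n\geq2$ blocks. Let $\rho_i$ be the marginal of $\Gamma\Gamma^*$ on block $i$. For all vectors $v_1,\ldots,v_n$ on the respective blocks,
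\[
|\langle v_1\otimes\cdots\otimes v_n,\Gamma\rangle|^2\leq 2^{n/2-1}\prod_{i=1}^n\langle v_i,\rho_i^{1/2}v_i\rangle .
\]
\end{lemma}
\begin{proof}
Let $\epsilon$ be the parity of $\Gamma$. In $2^{-(n-1)/2}\,\Gamma\otimes\Theta_n^\epsilon$, move the $i$-th new wire to the end of block $i$ by crossings, for $i=1,\ldots,n$. We obtain a unit vector $\Delta\in\M$ with
\[
\Delta^{\alpha_1x_1\cdots\alpha_nx_n}=2^{-(n-1)/2}\,(-1)^{\sum_{i<j}x_ip(\alpha_j)}\,\Gamma^{\alpha_1\cdots\alpha_n}\,(\Theta_n^\epsilon)^{x_1\cdots x_n}.
\]
The marginal of $\Delta\Delta^*$ on the enlarged block $i$ is $\sigma_i=\rho_i\otimes I/2$. Indeed, at a nonzero entry the bits outside this block determine both $x_i$ and $p(\alpha_i)$. So the signs cancel, and each value of $x_i$ receives weight $1/2$.

Let $u_i=\sum_\alpha\ii^{-p(\alpha)}v_i^\alpha\,\ket{\alpha}\otimes\ket{p(\alpha)}$. This vector involves only strings of even weight, so $u_iu_i^*$ is even. The projection $\Delta\Delta^*$ is its own square root. Applying Lemma~\ref{root} $n-1$ times, splitting off one block each time, gives
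\[
|\langle u_1\otimes\cdots\otimes u_n,\Delta\rangle|^2\leq\prod_i\langle u_i,\sigma_i^{1/2}u_i\rangle=2^{-n/2}\prod_i\langle v_i,\rho_i^{1/2}v_i\rangle .
\]
The last equality holds because $\rho_i^{1/2}$ is even. On the left, only terms with $x_i=p(\alpha_i)$ for all $i$ contribute. Such a term carries the phase $(-1)^{\binom w2}\ii^w$ with $w=\sum_ix_i\equiv\epsilon\pmod 2$, which is constant by (\ref{sign}). So the left side equals $2^{-(n-1)}|\langle v_1\otimes\cdots\otimes v_n,\Gamma\rangle|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dist}]
If $n>4$, merge blocks $4,\ldots,n$. The matrix of the merged block consists of some rows of $M_4\otimes\cdots\otimes M_n$, so its norm is at most $\prod_{i\geq4}\|M_i\|$. It therefore suffices to prove (\ref{overlap}) for $n\in\{3,4\}$ and $\|\Gamma\|=1$.

Put $t_{ia}=\langle v_a^i,\rho_i^{1/2}v_a^i\rangle$. By Cauchy--Schwarz, $t_{ia}^2\leq\|M_i\|^2\langle v_a^i,\rho_iv_a^i\rangle$. The operator $\sum_av_a^i(v_a^i)^*$ has norm $\|M_i\|^2$ and $\tr\rho_i=1$, so $\sum_at_{ia}^2\leq\|M_i\|^4$. Lemma~\ref{product} and H\"older's inequality give
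\[
|\langle E,\Gamma\rangle|\leq 2^{(n-2)/4}\sum_{a}\prod_{i}t_{ia}^{1/2}
\leq 2^{(n-2)/4}\,q^{(4-n)/4}\prod_i\Bigl(\sum_at_{ia}^2\Bigr)^{1/4}
\leq\sqrt\kappa\,\prod_i\|M_i\| .
\]
This proves (\ref{overlap}). For orthonormal rows and any $\Gamma\in\M$ we get
$\|E-\Gamma\|^2\geq q-2\sqrt\kappa\,\|\Gamma\|+\|\Gamma\|^2\geq q-\kappa$.

It remains to attain the bounds. For $n\geq4$, use the matrix $M$ from Section~\ref{sec-count}, which is also defined for $q=2$, and let $\Gamma$ be the contribution of one pair of rows. Then $\langle E,\Gamma\rangle=\|\Gamma\|^2=2$, and both bounds are attained.

For $n=3$ let $m=2^j$ and $q=2m^2$. For $x,y,z\in\{0,1\}^j$ and $s\in\{+,-\}$ put
\[
T_{xyzs}=\bigl(\ket{x^R}\ket{s}\ket{y}\bigr)\otimes\bigl(\ket{y^R}\ket{s}\ket{z}\bigr)\otimes\bigl(\ket{z^R}\ket{s}\ket{x}\bigr),
\qquad T=\sum_{x,y,z,s}T_{xyzs}.
\]
Then $T\in\M$: place a multiple of $\Theta_3^0$ in the center, and run $j$ parallel wires between each two cyclically consecutive blocks. (Triangles of such wires are also used to approximate GHZ states in quantum networks~\cite{Neu,Zhou}.) The $2m^3$ summands of $T$ are orthonormal.

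Let $E$ be the sum of the $q$ summands with $x+y+z=0$ over $\mathbb F_2$. Any two of $x,y,z$ determine the third, so in each block these summands have orthonormal factors. Hence $E$ has the form (\ref{E}) with orthonormal rows. For $\Gamma=T/m$ we have $\langle E,\Gamma\rangle=\|\Gamma\|^2=2m=\sqrt{2q}$, and both bounds are attained.
\end{proof}

For $n=3$ and general $q$, take the largest $q'=2\cdot4^j\leq q$. Pad the example with wires fixed to 0, and add orthonormal rows that are orthogonal to those already used. This shows that the best constant in (\ref{overlap}) is at least $\sqrt{2q'}>\frac12\sqrt{2q}$.

If the terms of a decomposition are counted by their weights, the bound $q/2$ of Theorem~\ref{count} holds down to $n=4$.

\begin{coro}
Let $n\geq4$ and let every $M_i$ have orthonormal rows. If $E/\|E\|=\sum_j\lambda_j\Gamma_j$ with unit vectors $\Gamma_j\in\M$, then $(\sum_j|\lambda_j|)^2\geq q/2$. For even $q$ this is attained.
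\end{coro}
\begin{proof}
Take the inner product with $E$ and use (\ref{overlap}) to get $\sqrt q\leq\sqrt2\sum_j|\lambda_j|$. The decomposition in Section~\ref{sec-count} gives equality for even $q$.
\end{proof}

The same example shows that Theorem~\ref{count} needs some lower bound on $n$. We have
\[
E=\frac1m\sum_{t\in\{0,1\}^j}\ \sum_{x,y,z,s}(-1)^{t\cdot(x+y+z)}\,T_{xyzs}.
\]
Each inner sum is $T$ with $\operatorname{diag}(1,-1)$ applied to some wires, so it is in $\M$. Thus for $q=2\cdot4^j$, a transformed $(=_3)$ is a sum of only $\sqrt{q/2}$ matchgate signatures.

\section{The structure of symmetric signatures realizable on edge-dependent bases}

The transform of a symmetric signature by different matrices $M_i$ need not be blockwise symmetric, so the arguments of~\cite{CL,Fu} do not apply to it. Nevertheless the extra freedom realizes no new symmetric signature.

\begin{theorem}\label{structure}
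For a symmetric signature $f$ of arity $n\geq3$ on $[q]$, the following are equivalent.
\begin{enumerate}
\item $f(M_1\otimes\cdots\otimes M_n)\in\M$ for some $q\times2^{\ell_i}$ matrices $M_i$ of rank $q$.
\item For some $u,v\in\C^q$,
\[
f=u^{\otimes n}+v^{\otimes n}\qquad\text{or}\qquad f=\sum_{i=1}^nu^{\otimes(i-1)}\otimes v\otimes u^{\otimes(n-i)} .
\]
\item $fM^{\otimes n}\in\M$ for some $q\times 2^\ell$ matrix $M$ of rank $q$.
\end{enumerate}
\end{theorem}

Let $W\subseteq\C^q$ be the range of $f$ on one variable, so that $f\in W^{\otimes n}$. For an operator $X$ on $W$, write $X_{(i)}$ for its action on the $i$-th factor. By the choice of $W$, $X_{(1)}f=0$ implies $X=0$. We need the familiar commutativity of the centroid of a symmetric tensor.

\begin{lemma}\label{centroid}
If $X_{(1)}f=Y_{(2)}f$, then $X=Y$ and $X_{(i)}f$ does not depend on $i$. Any two operators with this property commute.
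\end{lemma}
\begin{proof}
By symmetry, $X_{(i)}f=Y_{(j)}f$ for all $i\neq j$. So $X_{(1)}f=Y_{(2)}f=X_{(3)}f=Y_{(1)}f$, which gives $X=Y$. For two such operators $X,X'$,
\[
(XX')_{(1)}f=X_{(1)}X'_{(2)}f=X'_{(2)}X_{(3)}f=X_{(3)}X'_{(1)}f=(X'X)_{(1)}f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Clearly (3) implies (1). Assume (2), and take $\ell\geq 1$ with $2^\ell\geq q$. If $u,v$ are independent, choose $M$ of rank $q$ that sends them to $\ket{\pm}\otimes\ket{0\cdots0}$ in the first case, and to $\ket{00\cdots0}$ and $\ket{10\cdots0}$ in the second. If they are dependent, then $f$ is a multiple of some $w^{\otimes n}$ with $w\neq0$, and we send $w$ to $\ket{0\cdots0}$. In each case $fM^{\otimes n}\in\M$, so (3) holds.

Assume (1), and let $\Gamma$ be the transformed signature. If $\dim W\leq1$, then (2) is clear, so let $\dim W\geq2$. Let $U_1,U_2,U_{12}$ be the ranges of $\Gamma$ on block 1, block 2 and their union. Let $K_1,K_2,K_{12}$ be the corresponding spaces of Lemma~\ref{spinor}(2). Each $M_i$ identifies $W$ with the range of $\Gamma$ on block $i$. Under these identifications $U_{12}\subseteq U_1\otimes U_2$ becomes the range of $f$ on two variables, so it consists of symmetric tensors in $W\otimes W$.

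Write $c\in K_{12}$ as $c_1+c_2$, with $c_i$ belonging to block $i$. Since $K_{12}$ is isotropic and contains $K_i$, we have $c_i\in K_i^\perp$. So $\hat c_i$ preserves $U_i$. On the first two blocks,
\[
(Z\otimes I)\,\hat c=Z\hat c_1\otimes I+I\otimes\hat c_2 .
\]
Let $X_c$ and $Y_c$ be the operators on $W$ that correspond to $-Z\hat c_1$ on $U_1$ and $\hat c_2$ on $U_2$. Then $c\Gamma=0$ says $(X_c)_{(1)}f=(Y_c)_{(2)}f$. By Lemma~\ref{centroid}, $X_c=Y_c$, and all the $Y_c$ commute.

The $Y_c$ represent vectors of $K_2^\perp/K_2$ in a faithful module of its Clifford algebra. Linearly independent vectors never commute in a Clifford algebra, since their commutator is twice their exterior product. So the $Y_c$ form a space $\C Y$ for a single operator $Y$, possibly zero, and $Y^2$ is a scalar. Lemma~\ref{spinor}(2) now gives
\[
U_{12}=\{Q\in W\otimes W:\ (Y\otimes I)Q=(I\otimes Y)Q\}.
\]
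If $x,y$ were independent eigenvectors of $Y$ with the same eigenvalue, then the nonsymmetric tensor $x\otimes y$ would lie in $U_{12}$. So every eigenspace of $Y$ has dimension one. As $Y^2$ is a scalar, this forces $\dim W=2$, and either $Y$ has two distinct eigenvalues or $Y$ is a nonzero nilpotent.

We have $Y_{(i)}f=Y_{(j)}f$ for all $i,j$. In the first case, expand $f$ in an eigenbasis $u,v$. No term can contain both $u$ and $v$, so after rescaling $f=u^{\otimes n}+v^{\otimes n}$. In the second case take a basis with $Yv=u$ and $Yu=0$. Comparing the terms of $Y_{(1)}f$ and $Y_{(2)}f$ that begin with $u\otimes v$ shows that no term of $f$ contains $v$ twice. So
\[
f=\lambda u^{\otimes n}+\mu\sum_iu^{\otimes(i-1)}\otimes v\otimes u^{\otimes(n-i)} .
\]
Replacing $\mu v+\lambda u/n$ by $v$ gives the second form in (2).
\end{proof}

The range of $(=_n)$ on one variable has dimension $q$, while the signatures in (2) have ranges of dimension at most two. This gives the remaining bound of Theorem~\ref{count}.

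\begin{coro}\label{one}
If $n,q\geq3$ and every $M_i$ has rank $q$, then $(=_n)(M_1\otimes\cdots\otimes M_n)\notin\M$.
\end{coro}

\end{document}
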